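\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Universal self-similar limit of a dissipative Rydberg gas\\ with power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations and approximate rate equations indicate that a strongly dephased Rydberg gas relaxes through a self-similar sequence of states. We prove this in every dimension $d$ and for every interaction exponent $\alpha>d$, for the reversible dynamics that includes de-excitations. Throughout the blockade regime the rescaled gas converges to a single continuum deposition process, which is isotropic, exactly scale invariant, and the same for all dilute homogeneous initial states. The concentration is therefore asymptotic to $A\,(t/R^{2\alpha})^{d/(2\alpha+d)}$, where $R$ is the interaction strength and the amplitude $A$ depends only on $d$ and $\alpha$. We also determine the structure of the limit at short and long distances. Its pair correlation vanishes as $r^{2\alpha}$, and the probability of a hole of radius $s$ decays exponentially in $s^{(2\alpha+d)/3}(\ln s)^{2/3}$. Large holes are thus far more frequent than the picture of repeated bisection suggests.
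\end{abstract}

\maketitle

\section{Introduction}

Many systems far from equilibrium pass through states that differ only by a change of length scale. Coarsening magnets \cite{Bray} and quenched quantum fields \cite{Berges} are familiar examples. The scaling exponent can often be found by dimensional analysis. It is much harder to show that a scaling state exists and attracts the dynamics, since a scale-invariant equation may have many such states, or states that repeat only under discrete rescalings. Laser-driven Rydberg atoms under strong dephasing pose this problem in a simple form. Their dynamics reduces to classical spin flips with power-law kinetic constraints \cite{LG}, which have been observed in experiments \cite{Valado,Morsch}.

Lesanovsky and Garrahan \cite{LG} obtained the growth exponent $d/(2\alpha+d)$ from a modified mean-field equation. Guti\'errez, Garrahan and Lesanovsky \cite{GGL} argued that the whole distribution of distances between excitations is scale invariant. They neglected de-excitations, assumed that new excitations subdivide the existing spacing by a fixed factor, and tested the outcome numerically for $d=1,2$. Later work has explored weaker dephasing, largely by numerical methods \cite{Levi,Noel}. Rigorous results are available for related problems: the splitting of independent intervals \cite{BD}, short-range sequential deposition \cite{PY}, and spatial birth processes with suitably Lipschitz rates \cite{GK}. They do not cover the present scaling problem, in which the interaction has infinite range and the limiting rates are unbounded.

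In this work we prove that the rescaled gas has a unique limit for all $\alpha>d$. This includes dipolar interactions in two dimensions and van der Waals interactions in three. The convergence holds for the entire space-time process, so the growth law and the scaling of distance distributions follow together, without any closure assumption. We then derive the shape of the correlation hole and the probability of large voids.

Several tools are adapted from earlier work. Alternating upper and lower approximations, and the tracing of ancestors, come from perfect simulation \cite{HN,KM,FFG}. Aldous \cite{Aldous} used backward lines of descent in a self-similar Poisson construction. Our localization estimate adapts Trapman's recursion for long-range percolation \cite{Trapman}, which builds on work of Biskup \cite{Biskup}. As our links are not independent, we apply it to covering costs of the kind considered by Talagrand \cite{Talagrand}.

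\section{Effective dynamics}

Atoms occupy the sites of $\mathbb Z^d$, with $n_k=1$ in the Rydberg state and $n_k=0$ in the ground state. Atom $k$ changes its state, in either direction, at the rate \cite{LG}
\begin{equation}
\Gamma_k=\Big[1+\Big(R^\alpha\sum_{m\ne k}\frac{n_m}{|k-m|^\alpha}\Big)^2\Big]^{-1}.
\label{rates}
\end{equation}
We take this as the definition of the model, and also allow each excitation to decay at a rate $\kappa\ge0$. The initial distribution is translation invariant, and $c(t)=\langle n_0(t)\rangle$ is the concentration. Throughout,
\[
\nu=2\alpha+d,\qquad \sigma=\alpha-d>0 .
\]
We write $B_K$ for the ball of radius $K$ about the origin. The letter $C$ denotes positive constants that depend only on $d$ and $\alpha$ and may change from line to line.

To observe the gas at time $T$, we measure time in units of $T$ and length in units of
\[
\ell=(R^{2\alpha}/T)^{1/\nu}.
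\]
The lattice spacing becomes $a=1/\ell$, and we set $\epsilon=(\ell/R)^\alpha$. For a set of points $\xi$ define
\[
h(x,\xi)=\sum_{y\in\xi}|x-y|^{-\alpha},\qquad
\lambda_\epsilon(x,\xi)=\big[\epsilon^2+h(x,\xi)^2\big]^{-1/(2\alpha)},\qquad \lambda=\lambda_0 ,
\]
with values in $[0,\infty]$. If $\zeta$ is the rescaled set of excitations, Eq.~(\ref{rates}) says that site $y$ flips at rate $a^d\lambda_\epsilon(y,\zeta\setminus\{y\})^{2\alpha}$. The length $\lambda_\epsilon$ is a local blockade radius. It decreases when points are added, and it satisfies
\begin{equation}
\lambda_\epsilon(x,\xi)\le\dist(x,\xi),\qquad
\lambda_\epsilon(x',\xi)\le\lambda_\epsilon(x,\xi)+|x-x'| .
\label{lip}
\end{equation}
The first inequality is immediate. For the second, take any $r>\lambda_\epsilon(x,\xi)$. If $\xi$ has a point within $r$ of $x$, the first inequality gives $\lambda_\epsilon(x',\xi)\le r+|x-x'|$. Otherwise, moving from $x$ to $x'$ stretches all distances to $\xi$ by at most the factor $1+|x-x'|/r$, which gives the same bound.

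We drive the dynamics with a unit-intensity Poisson process of \emph{marks} $(x,t,u)\in\mathbb R^d\times(0,\infty)^2$. The \emph{radius} of a mark is $r=u^{1/(2\alpha)}$. Let $[x]$ be the site of $a\mathbb Z^d$ nearest to $x$. The mark flips $[x]$ if $r\le\lambda_\epsilon([x],\zeta_{t-}\setminus\{[x]\})$, and decay is governed by independent clocks. The rates are bounded and their dependence on other sites is summable, so the standard construction gives a unique translation-covariant process $\zeta_t$ \cite{Liggett,GK}.

For a set $S$ of marks, let $S_t$ and $S_{t-}$ be the positions of its members with times $\le t$ and $<t$. We call $S$ a \emph{history} if, for every mark,
\begin{equation}
(x,t,u)\in S\quad\Longleftrightarrow\quad r\le\lambda(x,S_{t-}).
\label{history}
\end{equation}
This describes continuum deposition at rate $h^{-2}$, starting from empty space. The rate is initially infinite and there is no first deposition, so neither existence nor uniqueness is evident.

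\begin{theorem}
Almost surely there is exactly one history $S^*$. The law of $\eta_t=S^*_t$ is invariant under translations, rotations and reflections. For every $s>0$, the processes $(\eta_{st})_{t>0}$ and $(s^{-1/\nu}\eta_t)_{t>0}$ have the same law. The density of $\eta_t$ is $At^{d/\nu}$, with $0<A=A(d,\alpha)<\infty$.
\end{theorem}

\begin{theorem}
Consider any sequence of parameters, observation times and initial distributions with
\begin{equation}
R^{d}T\to\infty,\qquad T/R^{2\alpha}\to0,\qquad \kappa T\to0,\qquad c(0)\,\ell^d\to0 .
\label{window}
\end{equation}
Fix $K,t_1<\infty$. With probability tending to one, $\zeta_t$ and the rounded set $[\eta_t]$ coincide in $B_K$ for all $t\le t_1$. Moreover,
\begin{equation}
c(T)=\big[A+o(1)\big]\,\big(T/R^{2\alpha}\big)^{d/(2\alpha+d)} .
\label{growth}
\end{equation}
The same statements hold if de-excitations are forbidden.
\end{theorem}

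The first two conditions in Eq.~(\ref{window}) are equivalent to $\epsilon\to0$ and $a\to0$. They cover the whole regime $1\ll\ell\ll R$, with no relation imposed between the two limits. We prove Theorem 1 in Secs.~\ref{sec:model} and \ref{sec:unique}, and Theorem 2 in Sec.~\ref{sec:lattice}.

We use the multivariate Mecke formula \cite{LP}. It states that the expected sum of a nonnegative functional over ordered $n$-tuples of distinct marks equals the integral, over $n$ marks, of its expectation with those marks inserted into the Poisson process.

\section{Continuum deposition model}
\label{sec:model}

We first discard marks that can never be deposited. For $j\in\mathbb Z$ let $I_j=[2^{\nu j},2^{\nu(j+1)})$. A \emph{cell} $Q=(j,z)$ of level $j$, with $z\in\mathbb Z^d$, consists of the marks with time in $I_j$ and position in the cube $\square_Q=2^{-j}(z+[0,1)^d)$. Let $\rho_Q$ be the smallest radius among the marks in $\square_Q\times I_{j-1}$, and put
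\[
w_Q=2^j\rho_Q+2\sqrt d .
\]
A mark in $Q$ is a \emph{candidate} if $r\le2^{-j}w_Q$. Write $\mathcal C$ for the set of candidates and $N_Q$ for their number in $Q$.

The $w_Q$ are independent, and $\Prob(2^j\rho_Q>s)=\exp[-(1-2^{-\nu})s^{2\alpha}]$. Given $w_Q$, the number $N_Q$ is Poisson with mean $(2^\nu-1)w_Q^{2\alpha}$. Both variables have finite moments of all orders, which are the same for all cells. Since $N_Q$ depends only on the marks in $\square_Q\times(I_{j-1}\cup I_j)$, the $N_Q$ at levels of equal parity are independent. Summing over levels shows that $\mathcal C_t$ has mean density at most $Ct^{d/\nu}$. As $\alpha>d$, almost surely $\mathcal C_t$ is locally finite and $h(x,\mathcal C_t)<\infty$ for all $t$ and all $x\notin\mathcal C_t$.

Define the order-reversing map
\[
\Phi(S)=\{(x,t,u)\in\mathcal C:\ r\le\lambda(x,S_{t-})\}.
\]
Its fixed points are exactly the histories. To see this, let $S$ be either a history or a fixed point. Call a mark bad if it is not a candidate but satisfies $r\le\lambda(x,S_{t-})$. It suffices to show that there are no bad marks.

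Suppose that a cell $Q$ of level $j$ contains a bad mark, and let $(x',t',u')$ be the mark that defines $\rho_Q$. Then $r>r'+2\sqrt d\,2^{-j}$, so Eq.~(\ref{lip}) gives $\lambda(x',S_{t-})>r'$. The earlier mark is therefore not in $S$, although $r'<\lambda(x',S_{t'-})$. For a history this is impossible. For a fixed point it means that the earlier mark is also bad, at level $j-1$. Repeating the argument lowers the radius by at least $2\sqrt d\,2^{-j}$ each time, and eventually makes it negative.

Now set
\[
L^0=\emptyset,\qquad U^0=\mathcal C,\qquad L^{k+1}=\Phi(U^k),\qquad U^{k+1}=\Phi(L^k).
\]
The $L^k$ increase to a set $L$, the $U^k$ decrease to a set $U\supset L$, and every history lies between $L$ and $U$. For each of these sets $S$, the length $\lambda(x,S_{t-})$ depends only on marks before $t$. By the Mecke formula, there are almost surely no ties $r=\lambda(x,S_{t-})$. Dominated convergence of the fields then gives
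\begin{equation}
L=\Phi(U),\qquad U=\Phi(L).
\label{LU}
\end{equation}
We call the marks in $U\setminus L$ \emph{undecided}. If there are none, $L$ is the unique history.

\section{Uniqueness of the self-similar state}
\label{sec:unique}

Every undecided mark can be traced to an earlier one. We show that these lines of descent remain localized, and can therefore be cut off by a suitable event in the past. Scale invariance then implies that they do not exist.

\subsection{Conditioning the past}

Take an integer $s\ge1$ and radii $0<r_-\le1\le r_+$, and let $\mathcal B=[-2^s,2^s)^d$. Let $\mathcal E$ be the following event. For each cell $Q$ of level $-s<j\le0$ with $\square_Q\subset\mathcal B$, the box $\square_Q\times I_{j-1}$ contains exactly one mark of radius at most $r_+$, and this mark has radius at most $r_-$. We call these marks \emph{planted}. The event $\mathcal E$ has positive probability, and we write $\Prob^*=\Prob(\,\cdot\mid\mathcal E)$. The constants $C$ below do not depend on $s$ or $r_\pm$.

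Under $\Prob^*$ the planted marks are independent and uniformly distributed over their allowed regions, and the remaining marks are Poisson. The marks with $t\ge1$ are unaffected. The $w_Q$ remain independent, and each either has its original law or is at most $1+2\sqrt d$. At levels $j\ge0$, the independence properties and moment bounds of the $N_Q$ persist.

When tracing lines of descent we pool all marks with $t<1$ into \emph{old cells}, one for each dyadic cube of side 2. We assign level $-1$ to the old cells, and let $N_Q$ count all their candidates. An original level $j<0$ contributes to this count a conditionally Poisson number with mean at most $C2^{dj}w^{2\alpha}$, where $w$ belongs to the enclosing cell of level $j$. It also contributes at most $2^d$ planted marks, present with probability at most $C2^{dj}$. The contribution thus has $L^4$ norm at most $C2^{dj/4}$. Summing over $j<0$ gives $\Ex^*N_Q^4\le C$ for old cells as well.

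\subsection{Links between cells}

Consider a mark in a cell $Q$ of level $j\ge0$, and put $\phi(h)=\min\{h^{-2},(2^{-j}w_Q)^{2\alpha}\}$. By Eq.~(\ref{LU}), the mark is undecided exactly when
\[
\phi\big(h(x,U_{t-})\big)<u\le\phi\big(h(x,L_{t-})\big).
\]
Pass from $L_{t-}$ to $U_{t-}$ by adding the earlier undecided marks one cell at a time, in a fixed enumeration of the cells. This divides the interval above into subintervals $J(x,t;Q')$, one for each cell $Q'$. We say that the mark \emph{points to} $Q'$ if $u\in J(x,t;Q')$.

The subinterval depends only on marks before $t$. It is empty unless $Q'$ contains an undecided mark earlier than $t$. The function $\phi$ is bounded by $(2^{-j}w_Q)^{2\alpha}$ and has Lipschitz constant $2(2^{-j}w_Q)^{3\alpha}$. Hence
\begin{equation}
|J(x,t;Q')|\le C\,2^{-2\alpha j}w_Q^{3\alpha}(1+N_{Q'})\,p(Q,Q'),\qquad
p(Q,Q')=\big[1+2^j\dist(\square_Q,\square_{Q'})\big]^{-\alpha}.
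\label{J}
\end{equation}

Take pairs $(Q_i,Q_i')$, $i=1,\dots,n$. Assume that the $Q_i$ are distinct and have levels $j_i\ge0$, that the $Q_i'$ are distinct, and that at most one $Q_i'$ is old. Let $\mathcal T$ be a subset of $\prod_iI_{j_i}$ of relative volume $v$. We claim that
\begin{equation}
\Prob^*\big(\text{there are marks in the $Q_i$ pointing to the $Q_i'$, with times in }\mathcal T\big)
\le v\prod_{i=1}^n C\,p(Q_i,Q_i').
\label{product}
\end{equation}

To prove this, bound the probability by the expected number of such tuples and apply the Mecke formula. Inserting one mark into each $Q_i$ cannot increase any $w_Q$, and raises each $N_Q$ by at most one. At fixed positions and times, integrate over the variables $u_i$, starting with the latest mark. By Eq.~(\ref{J}), each integration gives at most
\[
C\,2^{-2\alpha j_i}w_{Q_i}^{3\alpha}(2+N_{Q_i'})\,p(Q_i,Q_i').
\]
Here $w$ and $N$ are evaluated without the inserted marks, so the bound is independent of the remaining $u$'s. Integration over positions and times gives $v\prod_i(2^\nu-1)2^{2\alpha j_i}$.

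Finally, $\Ex^*\prod_iw_{Q_i}^{3\alpha}(2+N_{Q_i'})\le C^n$. This follows from H\"older's inequality with four groups of factors: the $w$'s, the $N$'s at even and at odd nonnegative levels, and the old cell. The factors within each group are independent. This proves Eq.~(\ref{product}).

\subsection{Lines of descent}

Call a cell \emph{active} if it contains an undecided mark. The earliest undecided mark of an active cell of level $j\ge0$ points to an active cell whose earliest undecided mark is earlier still. Iterating produces a \emph{chain} of distinct active cells with nonincreasing levels, which we stop at the first old cell.

Let $g(z)=(1+|z|)^{-\alpha}$. This function is summable on $\mathbb Z^d$ and satisfies $g*g\le Cg$. The times along a chain are ordered. By Eq.~(\ref{product}), the probability that a given cell starts $k$ consecutive links within its own level is therefore at most $C^k/k!$. Almost surely, every chain reaches an old cell.

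Fix $z\in\mathbb Z^d$, and let $\mathcal A_n$ be the event that the cell $(n,z)$ is active, where $n\ge0$. On this event we record its chain coarsely. Set $x_n=z$. For $-2\le i<n$, let $x_i\in\mathbb Z^d$ label the level-$i$ cube that contains the cube of the last cell of level greater than $i$. There is a function $G=Cg$ such that, for every set $\mathcal I\subset\{-1,\dots,n\}$ and all prescribed values $y_i,y_i'$,
\begin{equation}
\Prob^*\big(\mathcal A_n\text{ and }(x_i,x_{i-1})=(y_i,y_i')\text{ for all }i\in\mathcal I\big)
\le\prod_{i\in\mathcal I}G(2y_i'-y_i).
\label{steps}
\end{equation}

We obtain this by a union bound over the links that end at the levels in $\mathcal I$. Links in one chain have distinct starting cells and distinct end cells, so Eq.~(\ref{product}) applies to them jointly. The resulting sum is bounded by a product with one factor for each $i\in\mathcal I$, which we now estimate.

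If the chain skips level $i$, then $|2y_i'-y_i|\le\sqrt d$ and we use no link, at weight 1. Otherwise, let $(i,y)$ be its first cell at that level. If $|y-y_i|_\infty\le1$, which includes the case $i=n$, we omit the link entering this cell, again at weight 1. If $|y-y_i|_\infty\ge2$, the entering link starts at some level $j>i$ inside the cube labeled $y_i$. Its possible starting cells have total weight at most
\[
C\sum_{j>i}2^{d(j-i)}\big[2^{j-i}(|y-y_i|_\infty-1)\big]^{-\alpha}\le Cg(y-y_i),
\]
because $\alpha>d$. In both cases the entry costs at most $Cg(y-y_i)$.

The entry is followed by $k\ge0$ links within level $i$, whose time ordering supplies a factor $1/k!$. The last cell at this level, $(i,y'')$, is thus reached with weight at most
\[
\sum_{k\ge0}\frac{C^{k+1}}{k!}\,g^{*(k+1)}(y''-y_i)\le Cg(y''-y_i).
\]
Only $2^d$ values of $y''$ are compatible with $y_i'$, and each lies within $\sqrt d$ of $2y_i'$. Equation (\ref{steps}) follows.

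\subsection{Localization}

Summing Eq.~(\ref{steps}) over all paths would give a bound that grows exponentially with $n$. We avoid this by specifying only some of the steps.

A \emph{route} is a sequence $x^0,\dots,x^k$ in $\mathbb Z^d$, and its jumps are $\xi^l=2x^l-x^{l-1}$. A \emph{certificate} prescribes the pairs $(x^{l-1},x^l)$ for some subset of the steps. Its cost is the product of $G(\xi^l)$ over that subset. Consider countable families of certificates such that every $k$-step route from $x$ to $x'$ satisfies at least one member. Let $\mu_k(x,x')$ be the infimum of their total costs, and put
\[
M_k=\sup_x\sum_{x'}\mu_k(x,x'),\qquad
F_k(K)=\sup_x\sum_{x':\,|x'-2^{-k}x|>K}\mu_k(x,x').
\]
The empty certificate gives $\mu_k\le1$, and complete certificates give $M_k\le C^k$. By Eq.~(\ref{steps}),
\begin{equation}
\Prob^*(\mathcal A_n\text{ and }x_{-2}=x')\le\mu_{n+2}(z,x').
\label{cover}
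\end{equation}

For any route, $x^k-2^{-k}x^0=\sum_{p=0}^{k-1}2^{-p-1}\xi^{k-p}$. If this vector is longer than $K$, then $|\xi^{k-p}|>\frac K2(\frac32)^p$ for some $p$. Cover such routes by prescribing that step and joining certificates for the portions before and after it. Costs multiply, and $\sum_{|\xi|>\rho}G(\xi)\le C\rho^{-\sigma}$. With $q=(2/3)^\sigma<1$ we obtain, for $K\ge1$,
\begin{equation}
F_k(K)\le CK^{-\sigma}\sum_{p=0}^{k-1}q^pM_pM_{k-1-p},\qquad M_k\le CK^d+F_k(K).
\label{rec}
\end{equation}

Let $\chi=\limsup_k k^{-1}\ln M_k$, which is less than $\infty$. Suppose that $\chi>0$. Choosing $K=e^{\chi k/\alpha}$ in Eq.~(\ref{rec}) bounds both terms in $M_k$ by $e^{\chi kd/\alpha+o(k)}$. This gives $\chi\le\chi d/\alpha$, a contradiction. Thus $\chi\le0$, and $\sum_pq^pM_p$ is finite.

For a sufficiently large fixed $K$, Eq.~(\ref{rec}) now gives $M_k\le CK^d+\frac12\max_{l<k}M_l$. The sequence $M_k$ is therefore bounded, and
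\begin{equation}
F_k(K)\le CK^{-\sigma}\qquad\text{for all }k\text{ and all }K\ge1 .
\label{local}
\end{equation}

\subsection{Loss of memory}

The old cell at the end of a chain contains an undecided mark. Put $K'=4(K+1+\sqrt d)$. Equations (\ref{cover}) and (\ref{local}) give
\begin{equation}
\limsup_{n\to\infty}\Prob^*(\mathcal A_n)\le CK^{-\sigma}
+\Prob^*\big(B_{K'}\text{ contains an undecided mark with }t<1\big).
\label{last}
\end{equation}
Given $K$ and $\delta>0$, we make the last term at most $3\delta$ by choosing $s$, $r_+$ and $r_-$ in turn.

(i) Candidates earlier than $2^{-\nu s}$ are unaffected by $\mathcal E$. Their expected number in $B_{K'}$ is at most $CK'^d2^{-ds}$. Choose $s$ so that this is below $\delta$ and $B_{K'}\subset\mathcal B$.

(ii) Every unplanted mark in $\mathcal B$ with $2^{-\nu s}\le t<1$ has radius greater than $r_+$. It can be a candidate only if $r_+<2^sw_Q$. The relevant $w_Q$ are bounded by $1+2\sqrt d$, except for those of the $2^d$ cells at level $-s$, whose laws do not depend on $r_\pm$. For large $r_+$, the probability that any such mark is a candidate is below $\delta$.

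(iii) Realize the finitely many planted marks with fixed positions and times, and with radii proportional to $r_-$. Lowering $r_-$ can only remove unplanted candidates. At each planted mark, the field of the earlier candidates is thus bounded by an almost surely finite variable that is independent of $r_-$. For small $r_-$, with probability at least $1-\delta$, all planted marks satisfy $r\le\lambda(x,\mathcal C_{t-})$. Those that are candidates then belong to $L^1$, so none is undecided.

It remains to remove the conditioning. The dilation $(x,t,u)\mapsto(x/2,2^\nu t,2^{-2\alpha}u)$ preserves the law of the marks and commutes with the construction of $L$ and $U$. It maps $\mathcal A_n$ to $\mathcal A_{n+1}$. After rescaling, the sets of marks in the intervals $I_j$ form an independent, identically distributed sequence, on which the dilation acts as the shift. Approximating $\mathcal A_0$ by events that depend on finitely many intervals shows that
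\[
\Prob^*(\mathcal A_n)\to\Prob(\mathcal A_0).
\]
Equation (\ref{last}) gives $\Prob(\mathcal A_0)\le CK^{-\sigma}+3\delta$ for all $K$ and $\delta$, so $\Prob(\mathcal A_0)=0$. Every cell of Sec.~\ref{sec:model} is a dilate of some cell $(0,z)$. Hence $L=U$ almost surely, and the history exists and is unique.

Both Eq.~(\ref{history}) and the law of the marks are invariant under isometries and under all maps $(x,t,u)\mapsto(s^{-1/\nu}x,st,s^{-2\alpha/\nu}u)$. Uniqueness transfers these symmetries to $\eta$, whose density must then be $At^{d/\nu}$. We have $A<\infty$ because $S^*\subset\mathcal C$, and $A>0$ because the empty set is not a history. This proves Theorem 1.

\section{Scaling limit of the Rydberg gas}
\label{sec:lattice}

We now return to the lattice, with limits taken along the sequence in Eq.~(\ref{window}) and with rescaled times $t\le t_1$. In this section $C$ may also depend on $t_1$. We abbreviate ``with probability tending to one'' by w.h.p.

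\subsection{De-excitations are negligible}

Let $\varrho(t)=\ell^dc(tT)$ be the rescaled density. Consider a block of lattice sites of side $s$. By Eq.~(\ref{lip}), while the block contains an excitation, a further one can be created there only by a mark with $r\le\sqrt d\,s$. Up to time $t$, its occupation therefore satisfies
\begin{equation}
n_{\rm block}\le n_{\rm block}(0)+1+Y,
\label{block}
\end{equation}
where $Y$ counts these marks and is Poisson with mean $d^\alpha ts^\nu$. Taking $s$ within a factor of two of $t^{-1/\nu}$ gives $\varrho(t)\le\varrho(0)+Ct^{d/\nu}$.

Let $X(t)$, $D(t)$ and $D_\kappa(t)$ be the mean numbers per unit volume of excitations, laser-induced de-excitations and decays up to time $t$. They are finite, and
\[
X=\varrho(t)-\varrho(0)+D+D_\kappa,\qquad D_\kappa=\kappa T\int_0^t\varrho\to0 .
\]

For an excited site $y$ put $\lambda_y=\lambda_\epsilon(y,\zeta\setminus\{y\})$. If $\lambda_y\le1$, its de-excitation rate is at most $a^d$. If $\lambda_y>1$, consider the shell $\lambda_y/4\le|x-y|<\lambda_y/2$, which contains at least $a^{-d}/C$ sites. All other excitations are at distance at least $\lambda_y$ from $y$. The shells are therefore unexcited and mutually disjoint. On the shell,
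\[
h(x,\zeta)\le(4/\lambda_y)^\alpha+2^\alpha h(y,\zeta\setminus\{y\})\le C\lambda_y^{-\alpha},
\qquad \epsilon\le\lambda_y^{-\alpha}.
\]
The de-excitation rate of $y$ is thus at most $Ca^d$ times the total excitation rate in its shell. Averaging over space gives
\[
D\le a^d\int_0^t\varrho+Ca^dX .
\]
Substituting for $X$ yields $D\le Ca^d$ for small $a$, and $X(t)\le Ct^{d/\nu}+o(1)$.

Two facts follow from translation invariance.

(a) In any fixed bounded region, w.h.p.\ there is no initial excitation, no de-excitation and no decay up to time $t_1$.

(b) Let $K\ge1$. The sites outside $B_{2K}$ that are ever excited up to time $t_1$ produce a field whose maximum over $B_K$ has mean at most $CK^{-\sigma}$.

\subsection{Comparison with the continuum}

Let $Z$ be the set of marks that create an excitation on the lattice. We prove by induction on $k$ that, for every region $V=B_K\times(0,t_1]$,
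\begin{equation}
L^k\cap V\subset Z\cap V\subset U^k\qquad\text{w.h.p.}
\label{sandwich}
\end{equation}

For $k=0$ we must show that the marks in $Z\cap V$ are candidates. The probability that any of them precedes a time $t_0$ is at most $CK^dt_0^{d/\nu}+o(1)$, which is arbitrarily small. The rest of $V$ meets finitely many of the cells of Sec.~\ref{sec:model}.

Take one such cell $Q$, of level $j$, and the mark $(x',t',u')$ that defines $\rho_Q$. By (a), w.h.p.\ this mark does not cause a de-excitation, so $\lambda_\epsilon([x'],\zeta_{t'})\le\rho_Q$. The field at $[x']$ can later decrease only through the loss of distant excitations. By (a) and (b), this decrease tends to zero in probability, uniformly up to time $t_1$. Equation (\ref{lip}) then gives, for all marks of $Q$ with $t\le t_1$,
\[
\lambda_\epsilon([x],\zeta_{t-})\le\rho_Q+\sqrt d\,2^{-j}+o(1)<2^{-j}w_Q\qquad\text{w.h.p.}
\]
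Only candidates can therefore create excitations in $V$.

Now assume Eq.~(\ref{sandwich}) for $k$. There are finitely many candidates in $V$. By (a) and the case $k=0$, w.h.p.\ each of them falls on an unexcited site. Apply the induction hypothesis in a large region, and use (b) outside it. At each candidate in $V$ this gives
\[
h(x,L^k_{t-})-o(1)\le h([x],\zeta_{t-})\le h(x,U^k_{t-})+o(1),
\]
with errors that tend to zero in probability. There are no ties, and $\epsilon\to0$. Thus w.h.p.\ every candidate in $L^{k+1}\cap V$ creates an excitation, and no mark in $V\setminus U^{k+1}$ does. This completes the induction.

By Theorem 1 and local finiteness, $L^k$ and $U^k$ almost surely agree with $S^*$ in $V$ for all large $k$. Hence $Z\cap V=S^*\cap V$ w.h.p., which together with (a) proves the coupling in Theorem 2. Equation (\ref{block}) makes the number of excitations in a bounded region uniformly integrable. It follows that $\varrho(1)\to A$, which is Eq.~(\ref{growth}). When de-excitations are forbidden, the same proof applies with $D=0$.

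\section{Dynamic Rydberg blockade}

The coupling and uniform integrability establish the scaling of the nearest-neighbor distance $l$ studied in Ref.~\cite{GGL}. The distribution of $l/\ell$, seen from a typical excitation, converges weakly to that of the nearest-neighbor distance in $\eta_1$. For the empty initial state, Eq.~(\ref{block}) bounds all moments. The number variance and the structure factor, measured in any window of size proportional to $\ell$, then converge in rescaled units as well. All these quantities are governed by the single length $\ell\propto T^{-1/(2\alpha+d)}$.

Since $\eta$ has deposition rate $\lambda^{2\alpha}$, scale invariance also relates the amplitude exactly to the local blockade radius:
\[
A=\int_0^1\Ex\,\lambda(0,\eta_t)^{2\alpha}\,dt=\frac{\nu}{d}\,\Ex\,\lambda(0,\eta_1)^{2\alpha}.
\]
The geometry of the limit can be determined at both extremes of distance.

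\begin{theorem}
The pair correlation function of $\eta_1$ satisfies
\begin{equation}
g_2(x)=\frac{2\alpha+d}{(\alpha+d)A}\,|x|^{2\alpha}\,[1+o(1)]\qquad(x\to0).
\label{pair}
\end{equation}
For all sufficiently large $s$,
\begin{equation}
C^{-1}s^{\nu/3}(\ln s)^{2/3}\le-\ln\Prob(\eta_1\cap B_s=\emptyset)\le Cs^{\nu/3}(\ln s)^{2/3}.
\label{hole}
\end{equation}
\end{theorem}

For Eq.~(\ref{pair}), count each pair when its younger member is deposited. By translation and reflection invariance,
\[
A^2g_2(x)=2\int_0^1dt\;\Ex\sum_{y\in\eta_t\cap[0,1)^d}\lambda(y+x,\eta_t)^{2\alpha}.
\]
The ratio $\lambda(y+x,\eta_t)/|x|$ is at most 1 and tends to 1 as $x\to0$. By dominated convergence, the right side is asymptotic to $2A|x|^{2\alpha}\int_0^1t^{d/\nu}dt$. This is Eq.~(\ref{pair}).

For Eq.~(\ref{hole}), put $n=\lfloor s^{\nu/3}(\ln s)^{-1/3}\rfloor$. Both $n\ln s$ and $s^\nu/n^2$ are then of order $s^{\nu/3}(\ln s)^{2/3}$.

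We first bound the hole probability from above. As in Eq.~(\ref{block}), the unit cube centered at $z\in\mathbb Z^d$ contains at most $1+Y_z$ points of $\eta_1$, where the $Y_z$ are independent Poisson variables with mean $d^\alpha$. If $B_s$ is empty at time 1, the field in $B_{s/2}$ never exceeds $(4/s)^\alpha W$ up to that time, where
\[
W=\sum_{|z|\ge s/2}(1+Y_z)(s/|z|)^\alpha .
\]
The weights $(s/|z|)^\alpha$ are bounded and sum to at most $Cs^d$. Hence $\ln\Ex e^{\theta W}\le Cs^de^{C\theta}$ for $\theta\ge1$. Since $\nu/3>d$, we can take $\theta$ to be a small multiple of $\ln s$ and keep this bound below $n$. Markov's inequality gives $\Prob(W>n)\le e^{-n\ln s/C}$.

If $W\le n$, a hole requires that $B_{s/2}\times(0,1]$ contain no mark with $u\le(s/4)^{2\alpha}n^{-2}$. This has probability at most $e^{-s^\nu/(Cn^2)}$. Adding the two probabilities proves the first inequality in Eq.~(\ref{hole}).

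For the opposite bound we protect the hole with a crowded shell. Let $t_0=\delta s^{-\nu}$. By scale invariance, for a small fixed $\delta$ and a large fixed $M$, the event
\[
\eta_{t_0}\cap B_s=\emptyset,\qquad \lambda(0,\eta_{t_0})\le Ms
\]
has probability at least $1/4$ for all $s$. It depends only on marks up to time $t_0$. Choose $n$ disjoint balls of radius $2b$ in $B_{2s}\setminus B_s$, with $b=sn^{-1/d}/C$. We impose three further conditions. They concern disjoint sets of later marks, and so are independent of each other and of the event above.

First, during $(t_0,2t_0]$ the ball $B_s$ receives no mark with $r\le(M+1)s$. This has probability at least $1/C$. By Eq.~(\ref{lip}), it keeps $B_s$ empty until time $2t_0$.

Second, during the same interval each of the $n$ concentric balls of radius $b$ receives a mark with $r\le bn^{-1/\alpha}$. This has probability at least $s^{-Cn}$. Let $x_1,\dots,x_n$ be the positions of these marks. Whether or not they are deposited, $h(x_i,\eta_{2t_0})\ge nb^{-\alpha}$ for every $i$.

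If every $x_i$ has a point of $\eta_{2t_0}$ within distance $b$, these points are distinct, and $h\ge n(3s)^{-\alpha}$ on $B_s$. Otherwise some $x_i$ has no such point. Moving from that $x_i$ to any point of $B_s$ stretches all distances to $\eta_{2t_0}$ by at most the factor $4s/b$. In either case, $h\ge n(4s)^{-\alpha}$ on $B_s$ from time $2t_0$ onward.

Third, during $(2t_0,1]$ the ball $B_s$ receives no mark with $u\le(4s)^{2\alpha}n^{-2}$. This has probability at least $e^{-Cs^\nu/n^2}$, and it keeps $B_s$ empty until time 1. Multiplying the probabilities completes the proof of Theorem 3.

In the bisection picture of Ref.~\cite{GGL}, a gap of size $s$ is destroyed at a rate proportional to $s^{2\alpha+d}$. This would suggest a survival probability exponential in $s^{2\alpha+d}$. The true exponent is smaller by a factor of three, because the fields of many excitations add. A shell of $n$ excitations costs about $n\ln s$ in log-probability, but slows deposition inside it by a factor $n^2$.

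\section{Conclusions}

For every $\alpha>d$, the dephased Rydberg gas has a unique self-similar scaling limit. De-excitations, weak decay, the lattice anisotropy and a dilute initial population all disappear from it. The growth law holds with a universal amplitude and without log-periodic modulation. In particular, the exponent is exactly $1/4$ for dipolar interactions in two dimensions and $1/5$ for van der Waals interactions in three. The limit has a soft correlation hole of known shape, and its large voids are controlled by a collective blockade.

Our argument gives neither a rate of convergence nor a closed form for $A$. It does not address $\alpha\le d$, where the field diverges with the system size and Ref.~\cite{GGL} finds mean-field behavior. It also starts from the classical rates in Eq.~(\ref{rates}), and so makes no statement about coherent dynamics at weak dephasing.

\end{document}
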